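\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\integers}{\mathbb Z}
\DeclareMathOperator{\cd}{cd}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{An explicit curiously cubulated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jankiewicz and Wise that some finitely
generated group of cohomological dimension $2$ has a free action on a locally
finite CAT(0) cube complex, but none on a finite dimensional one.
The group has two generators and explicit relators.
\end{abstract}

\maketitle

Thompson's group $F$ is cubulated \cite{Farley}, but its free abelian subgroups
rule out a proper action in any finite dimension. Jankiewicz and Wise showed that
infinite dimension can be unavoidable even for a $2$-dimensional group \cite{JW}.
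They place along a ray the $C'(\frac16)$ groups of large cubical dimension found in
\cite{Jankiewicz}. Most of the difficulty lies in the existence of those groups,
which rests on a trichotomy for pairs of hyperbolic isometries and on a small
cancellation construction for positive words in arbitrary pairs of elements.
Munro later obtained an example with a stronger fixed point property, using
automata and random groups \cite[Thm~1.5]{Munro}.

In this note these ingredients are replaced by one observation about a chain of
halfspaces, Claim~\ref{claim:pingpong}. It asks only for words that push a
halfspace into itself, and not for a free semigroup. The words are simple enough
that the relators can be written down directly, and a single estimate bounds all
pieces. No subgroup embedding theorem is needed.

The ray, the way of obtaining finite generation, and the appeal to Wise's
cubulation are taken from \cite{JW}. Choosing relators that contradict ping-pong
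goes back to Pride for trees \cite{Pride}, and is also the strategy of
\cite{Jankiewicz, Munro}. In Claim~\ref{claim:pingpong} we look for the place in a
chain where an isometry changes its behaviour, as in the All-Or-Nothing Lemma of
\cite{KarSageev, Jankiewicz}. There we compose two flips, as in the Double
Skewering Lemma of \cite{CapraceSageev}.

A \emph{piece} in a combinatorial $2$-complex is a path that can be read on the
boundary cycles of $2$-cells in two ways, differing in the cell, the starting
position, or the direction. The complex is $C'(\frac16)$ if its boundary cycles are
immersed and $|P|<\frac16|\partial C|$ for each piece $P$ in a $2$-cell $C$.
This excludes periodic attaching maps and duplicate $2$-cells.
Besides basic properties of hyperplanes \cite{Sageev}, we use the following
general results.
\begin{itemize}
\item[(A)] A connected $C'(\frac16)$ complex $Y$ is aspherical, so $\pi_1Y$ is
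torsion-free. Each nontrivial null-homotopic immersed cycle in $Y$ contains more
than half of the boundary cycle of a $2$-cell \cite{LS, CCH}.
\item[(B)] If $Y$ is moreover locally finite, then $\pi_1Y$ acts freely on a
locally finite CAT(0) cube complex \cite[Thm~10.5, Cor~10.7]{Wise}.
\item[(C)] After cubical subdivision, an automorphism of a CAT(0) cube complex
with no fixed point has an \emph{axis}: a bi-infinite combinatorial geodesic on
which it acts as a nontrivial translation \cite{Haglund}.
\end{itemize}

\begin{thm}\label{thm:main}
There is a $2$-generator group $G$ with $\cd(G)=2$ that has a free, hence
metrically proper, action on a locally finite CAT(0) cube complex, and has no free
action on a CAT(0) cube complex of finite dimension.
\end{thm}

\begin{proof}
Begin with the ray $[1,\infty)$, with edges $t_n=[n,n+1]$, and attach two loops
$a_n,b_n$ at each vertex $n$. Form $Y$ by attaching, for each $n\geq1$, the
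following $8n^2+2$ two-dimensional cells of \emph{level $n$}. Each has a boundary
path of the form
\[
u_1a_n^{e_1}\,u_2a_n^{e_2}\cdots u_{30}a_n^{e_{30}}.
\]
\begin{itemize}
\item There is a cell $R_n(k,l,\epsilon)$ for all integers $k,l$ with
$1\leq|k|,|l|\leq n$ and each $\epsilon=\pm1$. For odd $j$ it has $u_j=b_n^l$ and
$\epsilon e_j>0$. For even $j$ it has $u_j=b_n^k$ and $e_j>0$.
\item There is a cell $S_n(c)$ for each $c\in\{a_{n+1},b_{n+1}\}$. It has
$u_1=t_nct_n^{-1}$ and $u_2=\dots=u_{30}=b_n$, and all $e_j>0$.
\end{itemize}
Let $M_n=30(8n^2+2)\,n!$. As the absolute values $|e_j|$ of the $30(8n^2+2)$
exponents at level $n$, take the multiples of $n!$ in $(M_n,2M_n]$, using each once.

Let $G=\pi_1Y$. Since the ray is a maximal tree, we may regard $a_n,b_n$ as
generators of $G$. The relators are the boundary paths with the letters
$t_n^{\pm1}$ deleted.

\begin{claim}\label{claim:fg}
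The group $G$ is generated by $a_1$ and $b_1$.
\end{claim}

The relator of $S_n(c)$ expresses $c$ as a word in $a_n,b_n$. Thus
$a_{n+1},b_{n+1}\in\langle a_n,b_n\rangle$ for every $n$.

\begin{claim}\label{claim:sc}
The complex $Y$ is locally finite and $C'(\frac16)$. Hence, by (B), $G$ acts
freely on a locally finite CAT(0) cube complex.
\end{claim}

The vertex $n$ meets at most four edges, and meets only $2$-cells of levels $n-1$
and $n$. So $Y$ is locally finite. The boundary cycles are visibly immersed.

Let $P$ be a piece in a cell $C$ of level $n$. Among all boundary cycles of $Y$
there is exactly one maximal run of $a_n^{\pm1}$ of length $|e_j|$, since these
lengths are distinct at level $n$, and elsewhere $a_n$ occurs only in
$t_{n-1}a_nt_{n-1}^{-1}$. So a path containing $a_n^{e_j}$ together with both
neighbouring edges can be read in only one way. It follows that $P$ lies in
$a_n^{e_{j-1}}u_ja_n^{e_j}$ for some $j$, taken modulo $30$. As
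$|u_j|\leq\max\{n,3\}\leq M_n$, we have $|P|\leq5M_n$, whereas
$|\partial C|>30M_n$.

\begin{claim}\label{claim:pingpong}
Let $a,b$ be automorphisms of a CAT(0) cube complex of dimension at most $n$.
Suppose that $a$ has an axis, and let $A=a^{n!}$. Then there are a halfspace $h$,
integers $k,l$ with $1\leq|k|,|l|\leq n$, and $\epsilon=\pm1$ such that
\[
b^lA^{\epsilon q}b^kA^p\,h\subsetneq h\qquad\text{for all }p,q\geq2.
\]
\end{claim}

We view a halfspace $s$ as a set of vertices, with complement $s^*$. For every
automorphism $g$ there is $1\leq k\leq n$ such that one of the four sets
\begin{equation}\tag{$*$}\label{eq:quadrants}
g^ks\cap s^*,\qquad g^ks^*\cap s,\qquad g^ks\cap s,\qquad g^ks^*\cap s^*
\end{equation}
is empty. Otherwise the hyperplanes bounding $s,gs,\dots,g^ns$ would pairwise
cross, giving an $(n+1)$-cube.

Let $h_0$ be a halfspace that meets the axis of $a$ in a forward ray, and apply
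this with $g=a$ and $s=h_0$. The axis meets the last three sets in
\eqref{eq:quadrants}, so $a^kh_0\subsetneq h_0$ for some $1\leq k\leq n$. Since $k$
divides $n!$, the halfspaces $h_i=A^ih_0$ form a chain
\[
\cdots\supsetneq h_{-1}\supsetneq h_0\supsetneq h_1\supsetneq\cdots.
\]
Each vertex lies in $h_i$ for $i\ll0$ and in $h_i^*$ for $i\gg0$. Indeed, this
holds for vertices of the axis, and any two vertices are separated by only
finitely many hyperplanes.

If $b^kh_i\subseteq h_i$ for some $i\in\integers$ and $1\leq|k|\leq n$, then the
claim holds with $h=h_i$, $l=k$ and $\epsilon=1$.

Suppose not. Then for $g=b$ and $s=h_i$, the first two sets in
\eqref{eq:quadrants} are nonempty for all $1\leq k\leq n$. Call a halfspace $s$
\emph{small} if $b^ks\subseteq s^*$ for some $1\leq k\leq n$. We conclude that for
every $i$, at least one of $h_i$ and $h_i^*$ is small.

Fix a vertex $x$. A halfspace containing $x,bx,\dots,b^nx$ is not small. Thus for
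$i\ll0$ the halfspace $h_i$ is not small, and so $h_i^*$ is small, while for
$i\gg0$ the halfspace $h_i^*$ is not small. Let $i$ be the largest integer for
which $h_i^*$ is small. Then $h_{i+1}$ is small too, so there are
$1\leq k,l\leq n$ with
\[
b^kh_{i+1}\subseteq h_{i+1}^*\qquad\text{and}\qquad b^lh_i^*\subseteq h_i.
\]
The claim now holds with $h=h_i$ and $\epsilon=-1$, since for $p,q\geq2$ we have
\[
b^lA^{-q}b^kA^ph_i
\ \subsetneq\ b^lA^{-q}b^kh_{i+1}
\ \subseteq\ b^lA^{-q}h_{i+1}^*
\ \subseteq\ b^lh_i^*
\ \subseteq\ h_i.
\]

\begin{claim}\label{claim:fix}
The element $a_n$ is nontrivial, and it fixes a point whenever $G$ acts on a
CAT(0) cube complex of dimension at most $n$. Hence no action of $G$ on a finite
dimensional CAT(0) cube complex is free.
\end{claim}

The loop $a_n$ has length $1$, so $a_n\neq1$ by (A). Suppose that $a_n$ fixes no
point. Subdividing does not change the dimension, so by (C) we may assume that
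$a_n$ has an axis. Apply Claim~\ref{claim:pingpong} to $a=a_n$ and $b=b_n$ to
obtain $h,k,l,\epsilon$. The relator of $R_n(k,l,\epsilon)$ is a product of $15$
words of the form $b^lA^{\epsilon q}b^kA^p$ with $p,q\geq2$. It therefore maps $h$
onto a proper subset of $h$. This is impossible, as it is trivial in $G$.

\begin{claim}
We have $\cd(G)=2$.
\end{claim}

The $2$-complex $Y$ is aspherical by (A), so $\cd(G)\leq2$. A finitely generated
group with $\cd\leq1$ is free \cite{Stallings}, and so acts freely on a tree.
Claim~\ref{claim:fix} excludes this.
\end{proof}

For fixed $n$, the cells $R_n(k,l,\epsilon)$ alone give a finite $C'(\frac16)$
presentation on $a_n,b_n$. The proof of Claim~\ref{claim:fix} shows that this
torsion-free group has no proper action on an $n$-dimensional CAT(0) cube complex.
So we have also reproved the result of \cite{Jankiewicz} on which \cite{JW}
depends. Our argument spends new relators on each dimension, and thus says nothing
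about the following.

\begin{prob}
Can the group in Theorem~\ref{thm:main} be chosen to be finitely presented?
\end{prob}

\end{document}
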